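\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\FX}{{\mathfrak{X}}}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\BW}{{\mathbf{W}}}
\newcommand{\BK}{{\mathbf{K}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An explicit plug for foliated vector fields without periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Peralta--Salas, del Pino and Presas proved that, for a foliation with leaves of dimension at least 3, the tangent vector fields without closed orbits have the weak homotopy type of all non--singular tangent vector fields. We give a short, self--contained proof. It rests on a formula for a path of aperiodic plugs that starts at the trivial flow and ends at a plug trapping an open set. Neither Kuperberg's theorem nor Matsumoto's is assumed.
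\end{abstract}

\maketitle

\section{Introduction}

Seifert \cite{Sei} asked whether a non--singular vector field on $\mathbb{S}^3$ must have a closed orbit. Wilson \cite{Wil} showed that the closed orbits can be reduced to finitely many in dimension $3$, and removed altogether in higher dimensions. The question itself was answered in the negative by Schweitzer \cite{Sch} in class $C^1$ and by K.~Kuperberg \cite{Kup} in class $C^\infty$. All three use plugs, which are modifications of the flow in a flowbox that trap some orbits and leave the course of the others unchanged outside the box.

Peralta--Salas, del Pino and Presas \cite{PPP} extended these results to families and to foliations. Let $M^{n+m}$ be a closed manifold with a smooth foliation $\SF$ of dimension $n$. Write $\FX_{ns}(M,\SF)$ for the space of smooth non--singular vector fields tangent to $\SF$, with the $C^\infty$--topology, and $\FX_{no}(M,\SF)$ for the subspace of those having no closed orbits. This note gives a simpler proof of their main result:

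\begin{theorem}[\cite{PPP}] \label{thm:main}
If $n \geq 3$, the inclusion
\[ \FX_{no}(M,\SF) \lra \FX_{ns}(M,\SF) \]
is a weak homotopy equivalence.
\end{theorem}

The difficulty is to switch a plug on without creating closed orbits along the way. The proof in \cite{PPP} starts from Kuperberg's plug, a quotient of Wilson's plug by two self--insertions. It quotes Kuperberg's theorem that this plug is aperiodic and Matsumoto's theorem \cite{Mat} that it traps an open set. It then undoes the plug in two stages, on a varying family of quotients, and studies the intermediate flows with a level function. A second plug is used for $n \geq 4$.

The proof below differs in three ways.
\begin{itemize}
\item No quotient of Wilson's plug is formed. We write Wilson's field as $\partial_z + V$, with $V$ vanishing along part of each closed orbit, and push $V$ forward by an explicit immersion. The whole path of plugs is obtained by scaling one bump function, and the radius inequality is read off from equation \eqref{eq:radius}.
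\item The self--insertion preserves the radius along a whole band of closed Wilson orbits. An open set is then trapped for the same reason that a single orbit is, so Matsumoto's theorem is not needed.
\item One induction, Lemma \ref{lem:follow}, gives matched ends, trapping and aperiodicity for the entire path, including its endpoint.
\end{itemize}
The argument is the same for all $n \geq 3$ and uses only basic differential topology.

Several ingredients are borrowed. The mirror symmetry and the covering argument are Wilson's, and the transverse punctured torus is Schweitzer's. Self--insertion and the radius inequality are Kuperberg's, and Lemma \ref{lem:follow} is a variant of her argument, for which see also \cite{Ghy, KK, HR}. The idea of making the radius inequality strict while opening Wilson's closed orbits comes from \cite{PPP}. Moving only the insertions produces closed orbits, as shown in \cite{HR2}. An interval of trapped radii appears in the higher dimensional Wilson plug of \cite[Section 3.1]{PPP}, and other aperiodic plugs trapping open sets are discussed in \cite{KK}.

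\section{Setup and proof of the theorem} \label{sec:setup}

Write $I = [-1,1]$. Cubes are closed, with sides parallel to the axes, and $\rho C$ is the cube $C$ scaled by $\rho$ about its centre. Fix a continuous family $X_p \in \FX_{ns}(M,\SF)$, $p \in \D^j$, with $j \geq 0$. Extend it to $\R^j$ by radial retraction and regard it as a vector field $X$ on $M \times \R^j$. Smoothness in $p$ is not assumed.

A \textsl{flowbox} is a map
\[ \phi: I^3 \times I^{n+m-3} \times U \lra M \times \R^j, \qquad \phi(q,w,p) = (\phi_p(q,w),p), \]
where $U \subset \R^j$ is a cube and the $\phi_p$ are smooth embeddings depending continuously on $p$. We require that $\phi_p$ send each $I^3 \times \{w\}$ into a leaf, and the first coordinate field $\partial_z$ to $cX_p$, for a constant $c>0$. Identifying $I^{n+m-3} \times U$ affinely with a cube $I^l$, we use coordinates $(z;v;y) \in I \times I^2 \times I^l$.

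Every point is the centre of a flowbox. Indeed, in a foliation chart, take a small cube of codimension one transverse to the vector field. Since $n \geq 3$, two of its directions can be chosen along the leaves. Then flow it by $X_p$ for a short time.

\begin{proposition} \label{prop:cover}
Given $0 < \rho < 1$, there are finitely many disjoint flowboxes $\phi$ such that every orbit of $X$ in $M \times \D^j$ meets one of the sets $\phi(I \times \rho I^{2+l})$.
\end{proposition}
\begin{proof}
By compactness, there are flowboxes $\phi_1,\dots,\phi_N$ such that the sets $\phi_i(I \times \frac12 I^{2+l})$ cover $M \times \D^j$. A \textsl{plate} of $\phi_i$ is a set $\phi_i(\{z\} \times C)$, with $|z|<1$ and $C \subset I^{2+l}$ a cube. Its \textsl{core} is $\phi_i(\{z\} \times \rho C)$.

Suppose that finitely many disjoint plates have been chosen in $\phi_1,\dots,\phi_{i-1}$. They are compact and transverse to the flow, so they meet each vertical segment of $\phi_i$ in a finite set. Hence every point of $\frac12 I^{2+l}$ is the centre of a cube $C$ over which some plate of $\phi_i$ misses them. Finitely many of the cubes $\rho C$ cover $\frac12 I^{2+l}$. Add the corresponding plates to the collection, moving them slightly so that their heights are distinct.

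After $N$ steps we have disjoint plates whose cores meet every orbit in $M \times \D^j$. Thicken them slightly along the flow and rescale the coordinates.
\end{proof}

Let $F$ be a torus with an open disc removed and let $\BK = [-7,7] \times F$, with first coordinate $z$. The next statement is proved in Section \ref{sec:plug}.

\begin{proposition} \label{prop:plug}
There is a smooth family $X_K^t$, $t \in [0,1]$, of non--singular vector fields on $\BK$, all equal to $\partial_z$ in a fixed neighbourhood of $\partial \BK$, such that:
\begin{enumerate}
\item[i.] $X_K^0 = \partial_z$,
\item[ii.] if an orbit of $X_K^t$ runs from $(-7,x)$ to $(7,x')$, then $x = x'$,
\item[iii.] $X_K^t$ has no closed orbits,
\item[iv.] there is a non--empty open set $T \subset F$ such that the orbits of $X_K^1$ starting in $\{-7\} \times T$ never leave $\BK$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} (assuming Proposition \ref{prop:plug})]
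It suffices to find a homotopy $X_p^s$, $s \in [0,1]$, in $\FX_{ns}(M,\SF)$, with $X_p^0 = X_p$, such that for all $p \in \D^j$:
\begin{equation} \label{eq:goal}
\text{if $X_p^s$ has a closed orbit, then $X_p$ has one too, and $s<1$.}
\end{equation}
Indeed, every map $(\D^j,\partial\D^j) \to (\FX_{ns},\FX_{no})$, $j \geq 0$, is then homotopic through maps of pairs to a map into $\FX_{no}$. Thus the inclusion is onto in $\pi_0$ and all the relative homotopy groups vanish.

The surface $F$ is a disc with two bands attached. Draw it in the plane with the bands crossing once, and raise one band above the other. This gives an embedding $(h,g): F \to (-1,1) \times (-1,1)^2$ in which $g$ is an immersion. For small $\epsilon > 0$, the map
\[ e(z,x) = (h(x) + \epsilon z,\, g(x)) \]
embeds $\BK$ in the interior of $I^3$ and sends $\partial_z$ to $\epsilon\partial_z$. After shrinking and translating $g$, we have $\rho I^2 \subset g(T)$ for some $\rho \in (0,1)$.

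Take the flowboxes that Proposition \ref{prop:cover} provides for this $\rho$. Fix a smooth function $\kappa: I^l \to [0,1]$ that vanishes near the boundary and equals $1$ on $\rho I^l$. Each flowbox $\phi$ contains disjoint copies $\phi(e(\BK) \times \{y\})$ of $\BK$, each lying in a leaf, on which $X = (c\epsilon)^{-1}\partial_z$. Define $X^s$ to be $(c\epsilon)^{-1} X_K^{s\kappa(y)}$ on these copies and $X$ elsewhere. By Property (i.) and the behaviour of $X_K^t$ near $\partial\BK$, this is a homotopy in $\FX_{ns}(M,\SF)$ starting at $X$.

Let $\gamma$ be a closed orbit of $X_p^s$. By Property (iii.), it is not contained in a copy of $\BK$. Each of its visits to a copy therefore runs from bottom to top and, by Property (ii.), has the same endpoints as a vertical segment. Replacing the visits by these segments yields a closed orbit $\gamma_0$ of $X_p$ that enters the copies at the same points as $\gamma$. Now $\gamma_0$ meets one of the sets $\phi(I \times \rho I^{2+l})$, so it enters a copy with $\kappa(y)=1$ at a point of $\{-7\} \times T$. If $s=1$, Property (iv.) says that $\gamma$ never leaves this copy, a contradiction. This proves \eqref{eq:goal}.
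\end{proof}

\section{Construction of the parametric plug} \label{sec:plug}

Consider the annulus $A = \R/4\Z \times [-2,2]$, with coordinates $(\theta,r)$, and call $r$ the \textsl{radius}. Let $\BW = [-4,4] \times A$. For $a \in A$, write $a^\pm = (\pm 4,a)$ for the corresponding points in the top and bottom of $\BW$. Fix three smooth functions:
\begin{itemize}
\item $\lambda_1: [-2,2] \to [0,1]$, vanishing near $\pm 2$, equal to $1$ on $[-\frac12,\frac12]$, and with $|\lambda_1'| < 1$,
\item $\chi: \R \to [0,1]$, supported in $(-\frac52,-\frac32)$, with $\chi^{-1}(1) = \{-2\}$,
\item $P: \R \to [-1,1]$, of period $2$, with $P' \leq 1$, and with $P(u) = u$ for $|u| \leq \frac12$.
\end{itemize}
The parameter $t$ enters only through $\lambda = t\lambda_1$ and will be dropped from the notation. A radius $r$ is \textsl{critical} if $\lambda(r) = 1$.

\subsection{The Wilson plug}

Put $u = z - \theta$ and $\zeta = z - P(u)$. In the lower half $\{z \leq 0\}$ of $\BW$, define
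\[ X_W = \partial_z - \lambda(r)\,\chi(\zeta)\,\bigl(1 - P'(u)\bigr)\,(\partial_z + \partial_\theta). \]
This equals $\partial_z$ outside $\{-\frac72 < z < -\frac12\}$. Extend it to the upper half by requiring that the reflection $z \mapsto -z$ send $X_W$ to $-X_W$. The result preserves the radius and equals $\partial_z$ near $\partial\BW$.

For each $b = (\theta,r) \in A$ with $\theta$ within $\frac14$ of $0$ or $2$, define a vertical segment:
\[ S_b = [-\tfrac94,-\tfrac74] \times \{b\} \ \text{ if } |\theta| \leq \tfrac14, \qquad S_b = [\tfrac74,\tfrac94] \times \{b\} \ \text{ if } |\theta - 2| \leq \tfrac14. \]
The points $(0,r)$ and $(2,r)$ with $r$ critical are called \textsl{special}.

\begin{lemma} \label{lem:wilson}
The field $X_W$ is non--singular and equals $\partial_z$ on every $S_b$. Moreover:
\begin{enumerate}
\item[a.] the orbit of $a^-$ ends at $a^+$ if $r(a)$ is not critical, and never reaches the top if $r(a)$ is critical,
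\item[b.] the closed orbits are precisely the orbits containing a segment $S_b$ with $b$ special,
\item[c.] a forward orbit that does not reach the top is closed or converges to a closed orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
On $S_b$, or on its reflection if $S_b$ is in the upper half, $u$ is within $\frac12$ of an even integer. Hence $P'(u) = 1$ and $X_W = \partial_z$ there.

In the lower half, $(u,\zeta,r)$ are coordinates, and the flow reads
\[ \dot u = 1, \qquad \dot\zeta = \bigl(1 - P'(u)\bigr)\bigl(1 - \lambda(r)\chi(\zeta)\bigr), \qquad \dot r = 0. \]
In particular $X_W$ is non--singular. Both factors of $\dot\zeta$ are non--negative, and the first has mean $1$ over a period. So, along a forward or backward orbit that stays in the lower half forever, $\zeta$ converges monotonically to a zero of the second factor. This forces $r$ to be critical and $\zeta \to -2$. For each critical $r$, the circle $\{\zeta = -2\}$ is a closed orbit. It consists of the points with $z = -2 + P(u)$, so it contains $S_{(0,r)}$ and the reflection of $S_{(2,r)}$. Since orbits cross $\{z=0\}$ only upwards, (b.) and (c.) follow by symmetry.

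If $r(a)$ is not critical, the orbit of $a^-$ reaches $\{z=0\}$, and its mirror image continues it to $a^+$. If $r(a)$ is critical, the orbit starts with $\zeta \leq -3$ and cannot cross $\{\zeta=-2\}$, so it stays in $\{z < -1\}$. This proves (a.).
\end{proof}

\subsection{The self--insertion}

Let $\mathbb{T}$ be the torus $\R^2/\langle (4,0),(1,20) \rangle$ and define
\[ f: A \lra \mathbb{T}, \qquad f(\theta,r) = \bigl[\,\theta,\ r - (9 + \lambda(r))\cos\pi\theta\,\bigr]. \]
The image is a wavy band whose two crests overlap its two troughs. The amplitude is chosen so that the circle of radius $r$ touches itself exactly when $r$ is critical.

\begin{lemma} \label{lem:immersion}
The map $f$ is an immersion and misses the point $[\frac12,10]$. There are a set $L \subset A$ and an injective map $\sigma: L \to A$, which increases $\theta$ by $1$, such that the pairs of distinct points with the same image under $f$ are precisely the pairs $\{b,\sigma b\}$, $b \in L$. Moreover:
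\begin{enumerate}
\item[a.] every $b \in L$ has $\theta$ within $\frac14$ of $0$ or $2$,
\item[b.] (radius inequality) $r(\sigma b) > r(b)$ for every $b \in L$ that is not special,
\item[c.] the special points lie in the interior of $L$, and $r(\sigma b) = r(b)$ for them.
\end{enumerate}
\end{lemma}
\begin{proof}
The second coordinate in the formula for $f$ has positive $r$--derivative, so $f$ is an immersion. For $\theta \in \frac12 + \Z$ this coordinate is $r \in [-2,2]$, so $[\frac12,10]$ is missed. For every $\theta$ it lies in $[-12,12]$, so distinct points with the same image have second coordinates differing by exactly $20$. They are therefore of the form $b = (\theta,r)$ and $\sigma b = (\theta+1,r')$, where
\begin{equation} \label{eq:radius}
r' - r = 20 - \bigl(18 + \lambda(r) + \lambda(r')\bigr)\cos\pi\theta.
\end{equation}
By monotonicity in $r$, each of the two points determines the other. Since $r' - r \leq 4$, we have $\cos\pi\theta \geq \frac45 > \cos\frac{\pi}{4}$, which gives (a.). The right hand side of \eqref{eq:radius} is positive unless $\cos\pi\theta = \lambda(r) = \lambda(r') = 1$, which gives (b.). If $b$ is special, then $r' = r$ solves \eqref{eq:radius}. The point $\sigma b$ is then interior to $A$, so $f$ is open near it, and (c.) follows.
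\end{proof}

By compactness, some closed disc around $[\frac12,10]$ is missed by $f$ for all $t \in [0,1]$. Let $F \subset \mathbb{T}$ be the complement of its interior. Choose smooth functions $\alpha: \R/4\Z \to [-2,2]$ and $\beta: \R/4\Z \to (0,1]$ with
\[ (\alpha,\beta) = \begin{cases} (0,1) & \text{within $\frac14$ of $\theta = 0$ or $\theta = 2$,} \\ (-2,\frac1{16}) & \text{within $\frac14$ of $\theta = 1$,} \\ (2,\frac1{16}) & \text{within $\frac14$ of $\theta = 3$,} \end{cases} \]
and immerse $\BW$ in the interior of $\BK$ by
\[ J(z,a) = \bigl(\alpha(\theta) + \beta(\theta) z,\ f(a)\bigr). \]
Note that $dJ(\partial_z) = \beta\partial_z$. From now on, a \textsl{segment} means one of the $S_b$ with $b \in L$. The only identifications made by $J$ are those of each segment $S_b$ with the whole column $[-4,4] \times \{\sigma b\}$. The lower and upper ends of $S_b$ are identified with $(\sigma b)^-$ and $(\sigma b)^+$, respectively.

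\subsection{The parametric Kuperberg plug}

Let $V = X_W - \partial_z$ and define a vector field on $\BK$ by
\[ X_K = \partial_z + J_*(V/\beta), \]
where the push--forward is the sum over preimages. Since $J$ is a local diffeomorphism and $V$ is supported in a fixed compact subset of the interior of $\BW$, the field $X_K$ is smooth, jointly with $t$. It equals $\partial_z$ in a fixed neighbourhood of $\partial\BK$. For $t=0$ we have $V=0$, which is Property (i.).

Let $\BW'$ be $\BW$ with the segments removed, except for their endpoints. Then $J(\BW') = J(\BW)$. If the image of $q \in \BW'$ has a second preimage, that preimage lies on a segment, on the top or on the bottom, and $V$ vanishes there. Hence
\begin{equation} \label{eq:related}
X_K(J(q)) = dJ_q(X_W/\beta) \qquad \text{for all } q \in \BW'.
\end{equation}
Outside $J(\BW)$ we have $X_K = \partial_z$. Thus $X_K$ is non--singular, and $J$ sends arcs of $X_W$--orbits contained in $\BW'$ into $X_K$--orbits. Furthermore, for $a \notin \sigma(L)$, the vertical line over $f(a)$ meets $J(\BW)$ only in the image of the column over $a$. Therefore:
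\begin{equation} \label{eq:ends}
\text{if $a \notin \sigma(L)$, then $X_K = \partial_z$ below $J(a^-)$ and above $J(a^+)$.}
\end{equation}

The remaining properties all come from the following lemma.

\begin{lemma} \label{lem:follow}
Let $\gamma$ be an orbit of $X_K$ that is closed or runs from the bottom of $\BK$ to the top, and let $\Gamma = \BW' \cap J^{-1}(\gamma)$. Then the forward $X_W$--orbit of any point of $\Gamma$ reaches the top of $\BW$, and does so at a point of $\Gamma$.
\end{lemma}
\begin{proof}
Call a point of $\Gamma$ \textsl{good} if the conclusion holds for it. The set $E = \{a \in A : a^- \in \Gamma\}$ is finite, because $\gamma$ is compact and, by \eqref{eq:related}, transverse to the compact immersed surface $a \mapsto J(a^-)$.

Let $q \in \Gamma$ and let $\omega$ be its forward $X_W$--orbit. We claim that \textsl{$q$ is good, provided that $(\sigma b)^-$ is good whenever $S_b \subset \omega$ and $\sigma b \in E$}.

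To see this, follow $\omega$. By \eqref{eq:related}, it stays in $\Gamma$ until it reaches the lower end of a segment $S_b$, and then $\sigma b \in E$. By hypothesis and Lemma \ref{lem:wilson}(a.), the radius of $\sigma b$ is not critical and $(\sigma b)^+ \in \Gamma$. So $b$ is not special, the upper end of $S_b$ is in $\Gamma$, and we may continue from there. Each segment takes time $\frac12$ to cross, so repeating this step exhausts $\omega$. It shows that $\omega \cap \BW' \subset \Gamma$ and that every segment $S_b \subset \omega$ has $\sigma b \in E$ and $b$ not special.

It remains to see that $\omega$ reaches the top. It is not closed, by Lemma \ref{lem:wilson}(b.). Nor does it converge to a closed orbit: since the special points are interior to $L$, it would then contain infinitely many distinct segments, whereas $E$ is finite. Lemma \ref{lem:wilson}(c.) now proves the claim.

Let $a \in E$. The orbit of $a^-$ is not closed, so every segment $S_b$ on it has $b$ not special, and hence $r(\sigma b) > r(b) = r(a)$. By the claim and downward induction on the radius in the finite set $E$, all the points $a^-$ with $a \in E$ are good. Applying the claim once more, so is every point of $\Gamma$.
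\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plug}]
Let $\gamma$ be an orbit running from $(-7,x)$ to the top of $\BK$. If $x \notin f(A)$, it is vertical. Otherwise $x = f(a)$ with $a \notin \sigma(L)$, and $a^- \in \Gamma$ by \eqref{eq:ends}. Lemmas \ref{lem:follow} and \ref{lem:wilson}(a.) show that $r(a)$ is not critical and that $a^+ \in \Gamma$. By \eqref{eq:ends}, $\gamma$ ends at $(7,x)$. This is Property (ii.).

The same argument shows that the orbit of $(-7,f(a))$ cannot reach the top if $a \notin \sigma(L)$ and $r(a)$ is critical. For $t=1$, this gives Property (iv.) with
\[ T = f\bigl(\{\tfrac14 < \theta < \tfrac34,\ |r| < \tfrac12\}\bigr). \]

Finally, suppose that $\gamma$ is a closed orbit. It cannot be everywhere vertical, so $\Gamma \neq \emptyset$. By Lemma \ref{lem:follow}, the compact set $\{a \in A : a^+ \in \Gamma\}$ is non--empty. Choose $a$ in it with least radius. Since $\gamma$ does not leave $\BK$, \eqref{eq:ends} implies that $a = \sigma b$ for some $b \in L$, so the upper end of $S_b$ is in $\Gamma$. By Lemma \ref{lem:follow}, its $X_W$--orbit reaches the top at a point of $\Gamma$, which has radius $r(b)$. This orbit is not closed, so $b$ is not special and $r(b) < r(a)$. This contradicts the choice of $a$ and proves Property (iii.).
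\end{proof}

\end{document}
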